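# EXACT NEAREST NEIGHBOR CORRELATIONS IN THE HALF-FILLED HUBBARD CHAIN

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nearest neighbor spin and density correlations in the ground state of the half-filled Hubbard chain are obtained exactly for every $U>0$, as single and double integrals of Bessel functions. The main step is the correlation between parallel spins, which vanishes in the pair approximation of the Cluster Variation Method. It is first found in finite form for a generic Bethe eigenstate of a ring, by relating overlaps on the lattice to overlaps in the Gaudin–Yang gas. The result reproduces the free electron value, the Heisenberg value and the first strong coupling correction.

## 1. Introduction

Nearest neighbor (n.n.) correlations measure how the Coulomb repulsion turns itinerant electrons into antiferromagnetically coupled moments. We study them for the Hubbard chain [1],

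$$H=-\sum_{x,\sigma}(a^\dagger_{x\sigma}a_{x+1,\sigma}+{\rm h.c.})+u\sum_x(2n_{x+}-1)(2n_{x-}-1),\qquad u=U/4>0, \tag{1}$$

in units of the hopping amplitude. The quantities of interest are

$$c_p=\langle n_{0+}n_{1+}\rangle,\qquad c_a=\langle n_{0+}n_{1-}\rangle . \tag{2}$$

The half-filled ground state is $SO(4)$ invariant [2], so

$$\langle{\bf S}_0\cdot{\bf S}_1\rangle=\tfrac32(c_p-c_a),\qquad \langle n_0n_1\rangle=2(c_p+c_a). \tag{3}$$

The two double hopping amplitudes are $\frac12-c_p-c_a$ and $c_a-c_p$.

Pelizzola [3] found closed expressions for these quantities and for the double occupancy $d$ in the pair approximation: $c_p=0$ and $c_a=\frac12-d$. On the chain his local moment is accurate to 10%, but the n.n. correlations are not. At $U=0$ the approximation gives $\langle{\bf S}_0\cdot{\bf S}_1\rangle=-3/8$ instead of $-3/2\pi^2$, and at $U=\infty$ it gives $-3/4$ instead of $\frac14-\ln2$.

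The Lieb–Wu solution [4] yields $d$ and the kinetic energy by differentiation. Other analytical results concern long distance asymptotics and strong coupling [5,6], conjectured norms and form factors [7], and the propagator of finitely many electrons [8]. Exact short range correlations are known for the Heisenberg chain [9]. To our knowledge, no formula for the n.n. spin correlation of (1) at finite $U$ has been published.

We derive one here: the results are (26), (29) and (30). We use the determinant formula of Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov [10] for $gl(2|1)$ models. The Hubbard chain is not such a model, and our task is to transfer the formula to it. Sections 2 and 3 contain identities for finite rings. Section 4 takes the thermodynamic limit and checks the outcome. That limit is taken in the usual Bethe ansatz manner, by replacing sums over roots with integrals over the Lieb–Wu densities. Section 5 states what remains open.

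## 2. Overlaps of Bethe states

Consider $N$ electrons, of which $M$ have spin $-$ and sit at $X_1<\dots<X_M$. Write $y=e^{ik}$ and $s=\sin k$. With its denominators cleared, the Bethe wave function [5] is

$$\psi={\rm Sym}_\lambda\Big\{\prod_{m<n}\Big(1-\frac{2iu}{\lambda_m-\lambda_n}\Big)\det\big[\phi_{x_1}(k_j),\dots,\phi_{x_{N-M}}(k_j),\chi_1(k_j),\dots,\chi_M(k_j)\big]\Big\},\tag{4}$$

where $j$ labels the rows, ${\rm Sym}_\lambda$ sums over permutations of the $\lambda$'s, and

$$\phi_x=y^x\prod_m\big(s-\lambda_m-iu\,{\rm sgn}(x-X_m)\big),\qquad \chi_n=y^{X_n}\prod_{m\ne n}\big(s-\lambda_m-iu\,{\rm sgn}(n-m)\big).$$

We set ${\rm sgn}\,0=0$. Any other value adds a multiple of one column to another.

Let $Q_\pm(s)=\prod_a(s-\lambda_a\pm iu)$. The function (4) is an eigenstate on a ring of $L$ sites when

$$y_j^LQ_-(s_j)=Q_+(s_j),\tag{5}$$

$$\kappa_a\equiv\prod_j\frac{s_j-\lambda_a+iu}{s_j-\lambda_a-iu}\prod_{b\ne a}\frac{\lambda_a-\lambda_b+2iu}{\lambda_a-\lambda_b-2iu}=1.\tag{6}$$

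For ordered coordinates, (4) is a sum of $N!$ plane waves whose spin amplitudes obey Yang's exchange relations. We call any such sum a *Bethe function*. For generic $s_j$, the functions (4) with varying $\lambda$ span the Bethe functions with $M$ down spins.

The amplitudes involve only the $s_j$. Replacing $e^{ikx}$ by $e^{isx}$, with $x$ real, gives a Bethe function of the Gaudin–Yang gas [11]. An index 0 will denote quantities of the gas. Primes refer to the left factor of an overlap, in which $i$ is replaced by $-i$.

### The chain and the gas

Work first on the infinite line, with sums of exponentials over half lines defined by rational continuation. Attach an arbitrary number $\kappa_m$ to each $\lambda_m$. Define $\psi^\kappa$ by inserting in the braces of (4) a factor $\kappa_m$ for each $X_m\le0$. We call the bond $(0,1)$ the *seam*. Put

$$C(k,k')=\frac1{e^{i(k'-k)}-1},\qquad C_0(k,k')=\frac1{i(s'-s)} .$$

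We claim that, for every Bethe function $\psi'$,

$$\frac{(\psi',\psi^\kappa)}{\det C(k_j,k'_l)}=\frac{(\psi',\psi^\kappa)_0}{\det C_0(k_j,k'_l)} .\tag{7}$$

The proof is by induction on $N$, for all $M$ together. The case $N=0$ is trivial.

*(i) Poles.* Sum over ordered coordinates, with weight $\frac12$ for each coincidence. Triple coincidences contribute nothing. Each pair of plane waves gives a product of geometric series. Their ratios are the products of $y/y'$ over the $n$ outermost electrons on one side of the seam.

The residue where such a ratio equals 1 contains the overlap, in the relative coordinates, of two $n$-electron Bethe functions with equal total momentum. For $n\ge2$ their energies are generically different, so this overlap vanishes. Only simple poles at $k_j=k'_l$ remain.

At such a pole, the coefficient of $C(k_j,k'_l)$ is obtained by removing the rightmost electron and subtracting the result of removing the leftmost one. By (4), it is a combination of overlaps of the type (7) with $N-1$ electrons. The same combination occurs in the gas. By induction, the two sides of (7) agree at $k'_l=k_j$.

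*(ii) Degree.* By linearity we may take $\psi'$ of the form (4) with $\mu=\min(M,N-M)$ rapidities, exchanging the two spin directions in $\psi'$ if necessary. It is then antisymmetric in the $k'_l$, and its amplitudes have degree at most $\mu$ in $s'_1$.

Each product of geometric series is $O(1)$ as $y'_1\to0$ and $O(1/y'_1)$ as $y'_1\to\infty$. These are the exact orders of the Cauchy determinant $\det C$. Hence the left side of (7) is a Laurent polynomial in $y'_1$ with exponents in $[-\mu,\mu]$. Likewise, the right side is a polynomial of degree at most $\mu$ in $s'_1$. They agree at $N$ points, so (7) holds if $N>2\mu$.

*(iii) The case $N=2M$.* Sum first over the $+$ electrons, at fixed $X_m$ and fixed orderings of $\lambda$ and $\lambda'$. The Cauchy–Binet formula gives the determinant of the matrix $\sum_x\phi_x(k_j)\phi'_x(k'_l)$, bordered by the columns $\chi_m$ and the rows $\chi'_m$. This matrix equals

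$$u\sum_m\chi_m(k_j)\chi'_m(k'_l)\Big[(\lambda_m-\lambda'_m)\cot\frac{k_j-k'_l}2-\cos k_j-\cos k'_l-u\Big].\tag{8}$$

Row and column operations with the border remove the last three terms. What remains involves only the $\chi'_m$, of degree $M-1$ in $s'_1$, and a cotangent that is bounded at $y_1'=0,\infty$. The sums over the $X_m$ obey the bounds of (ii). For the gas the bracket is $2(\lambda_m-\lambda'_m)/(s_j-s'_l)-2$, and the same argument applies. Thus $\mu$ can be replaced by $M-1$, which completes the proof of (7).

Now return to the ring. Let $\psi'$ satisfy (5) and (6), and let $\psi$ satisfy only (5). The sum over $1\le x\le L$ still gives (8), because (5) cancels the end terms.

A sum of exponentials over $1\le X_1<\dots<X_M\le L$ is the sum of $M+1$ terms. In each, the first few $X$'s run upwards from 1 and the others run downwards from $L$. Translate the latter by $-L$ and use (5). Each of them acquires the factor $\kappa_a$ of (6) in $\psi$ and the factor 1 in $\psi'$. The ring overlap is therefore $(\psi',\psi^\kappa)$.

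The same calculation holds in the gas, with the numbers $e^{isL}$ treated as free parameters and set equal to $Q_+/Q_-$. So (7) also relates the two ring overlaps.

### Replacement of momenta

The gas is the $gl(2|1)$ model with vacuum ratios $r_1=1$ and $r_3=e^{isL}$ [12]. The two sets of Bethe parameters of [10] are our $\lambda_a+iu$ and $s_j$, and its constant $c$ is $2iu$. Its Bethe vector is proportional to (4) divided by $\Delta(s)\prod_jQ_+(s_j)$, where $\Delta$ is the Vandermonde determinant.

In our situation, Proposition 3.1 of [10] states that

$$(\psi',\psi)_0=\mathcal K\,\Delta(s)\prod_jQ_+(s_j)\,\det\mathcal N .\tag{9}$$

Here $\mathcal N$ has order $M+N$, with columns labeled by $\lambda_b$ and $s'_l$. Neither $\mathcal K$ nor the first $M$ rows depend on the $s_j$. With $\rho(z)=\prod_l(z-s'_l)/\prod_j(z-s_j)$, and a dot for a derivative, the other rows are

$$\mathcal N_{lb}=\rho(\lambda_b+iu)\Big[\frac1{\lambda_b+iu-s'_l}-\frac{\kappa_b^{-1}}{\lambda_b-iu-s'_l}\Big],\qquad
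\mathcal N_{ll'}=\delta_{ll'}\,\dot\rho(s'_l)\Big[1-\frac{Q'_+Q_-}{Q'_-Q_+}(s'_l)\Big].\tag{10}$$

As $\psi\to\psi'$, the matrix $\mathcal N$ tends to the Jacobian matrix of the logarithms of (5) and (6), up to row and column factors [10].

Fix an eigenstate $\Psi$. At its values of $\lambda$, equation (5) has $L+2M$ roots $y$. Of these, $N$ are the occupied momenta $k$. We call the others *holes* and denote them by $h$. We take the state to be generic: the roots have distinct sines and the Jacobian is finite and nonzero.

Divide each row of (4) by $Q_+(s_j)$. Let $\Psi(k\to h)$ be the vector in which $k_1,\dots,k_m$ are replaced by $h_1,\dots,h_m$, with $\lambda$ unchanged. Its overlap with $\Psi$ follows from (7) and (9) by letting $\lambda\to\lambda'$, with the momenta following (5).

In this limit

$$\rho(z)=\prod_{i=1}^m\frac{z-\sin k_i}{z-\sin h_i}=1+\sum_h\frac{\rho_h}{z-\sin h},\qquad \kappa_b=\frac{\rho(\lambda_b+iu)}{\rho(\lambda_b-iu)} .$$

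Let $R_l$ be row $l$ of (10) for the norm, that is, for $m=0$. Let $R_h$ have the same $\lambda$ entries with $s_l$ replaced by $\sin h$, and zeros elsewhere. By partial fractions, row $l$ of (10) becomes

$$\rho(s_l)R_l+\sum_h\frac{\rho_h}{\sin h-s_l}R_h .$$

The first term vanishes in the $m$ replaced rows, so those rows can be used to eliminate the $R_h$ from all the others. This produces the factor $\det[\rho_h/(\sin h-\sin k)]\prod_{l>m}\rho(s_l)$, which cancels the change in $\Delta(s)$. What is left is the Jacobian with $m$ rows replaced by the $R_h$.

To evaluate it, define $K_n(x)=2nu/(x^2+n^2u^2)$ and

$$D(k)=L+\cos k\sum_aK_1(s-\lambda_a),\tag{11}$$

$$G_{ab}=\delta_{ab}\Big[\sum_jK_1(\lambda_a-s_j)-\sum_cK_2(\lambda_a-\lambda_c)\Big]+K_2(\lambda_a-\lambda_b)-\sum_j\frac{\cos k_j}{D(k_j)}K_1(\lambda_a-s_j)K_1(\lambda_b-s_j),\tag{12}$$

$$\omega(s,s')=\sum_{a,b}K_1(s-\lambda_a)\,(G^{-1})_{ab}\,K_1(\lambda_b-s').\tag{13}$$

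In the variables $(s_j,\lambda_a)$, the Jacobian matrix has diagonal block $D/\cos k$, off-diagonal block $-K_1$ and Schur complement $G$. By Cramer's rule, the ratio of overlap to norm in the gas is $\det[-\omega(\sin h,\sin k)\cos k/D(k)]$. In (7), each pair of coinciding momenta contributes $C/C_0\to\cos k$. Therefore

$$\frac{\langle\Psi|\Psi(k\to h)\rangle}{\langle\Psi|\Psi\rangle}=\frac{\det C(h_i,k_j)}{\det C_0(h_i,k_j)}\;\det\Big[-\frac{\omega(\sin h_i,\sin k_j)}{D(k_j)}\Big],\tag{14}$$

where all determinants have order $m$.

## 3. Correlations in an eigenstate

From here on, primes merely distinguish variables.

Every column of (4) is a Laurent polynomial $p(y)$ with exponents from $1-M$ to $L+M$. Apply the residue theorem to $p/[y^n(y^LQ_--Q_+)]$ for $n=2$ and $n=1$. This gives

$$e_1(p)\equiv\lim_{y\to0}\frac p{yQ_+}=\sum\frac{p}{y\,Q_+D},\qquad e_L(p)\equiv\lim_{y\to\infty}\frac p{y^LQ_-}=\sum\frac p{Q_+D},\tag{15}$$

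where the sums run over all roots of (5).

The functional $e_1$ equals 1 on $\phi_1$ and 0 on every other column. Likewise, $e_L$ detects $\phi_L$. Using the freedom in ${\rm sgn}\,0$, we may take $\phi_1/Q_+=y_j$ and $\phi_L/Q_+=1$ in row $j$. Laplace expansion along these two columns gives

$$n_{L+}n_{1+}\Psi=\sum_{j<l}(y_j-y_l)\,\Psi(\text{rows }j,l\text{ replaced by }e_1,e_L).$$

Insert (15) and apply (14) with $m=0,1,2$. Since $L$ and 1 are neighbors,

$$\begin{aligned}
c_p={}&\sum_{k,k'}\frac{1-\cos(k-k')}{D(k)D(k')}-4\sum_{k,k',h}\frac{\sin\frac{k-k'}2\,\sin\frac{h-k'}2\,\cos\frac{h+k}2}{D(k)D(k')D(h)}\,\omega_{hk}\\
&+\sum_{k,k',h,h'}\frac{\sin\frac{k-k'}2\sin\frac{h-h'}2}{\cos\frac{k+k'}2\cos\frac{h+h'}2}\;\Pi\;\frac{\omega_{hk}\omega_{h'k'}-\omega_{hk'}\omega_{h'k}}{D(k)D(k')D(h)D(h')}.
\end{aligned}\tag{16}$$

Here $\omega_{hk}=\omega(\sin h,\sin k)$ and $\Pi=\cos\frac{h+k}2\cos\frac{h+k'}2\cos\frac{h'+k}2\cos\frac{h'+k'}2$. Equation (16) holds at any filling, for ground and excited states alike.

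For $c_a$ we need the mean values of currents, which we obtain by the deformation argument of [13]. Let $A$ and $B$ be local conserved charges, with eigenvalues $\mathcal A=\sum a(k_j)$ and $\sum b(k_j)$ relative to the empty lattice. Let $B_-$ be the part of $B$ to the left of the seam. The current $j=-i[A,B_-]$ is a local operator that vanishes on the empty lattice.

Let $\psi^b$ be $\psi$ with each plane wave multiplied by the sum of $b(k)$ over its electrons at $x\le0$. The difference $\zeta=B_-\psi-\psi^b$ is built from $\psi$ by altering only the arguments of electrons near the seam. It therefore inherits periodicity and is a vector on the ring. In

$$j\psi=-i(A-\mathcal A)\psi^b-i(A-\mathcal A)\zeta,$$

the last term is orthogonal to $\psi$.

Now multiply the right side of (5) by $e^{i\theta b(k_j)}$, keeping (6). To first order the resulting function obeys $(A-\mathcal A_\theta)\psi_\theta=i\theta(A-\mathcal A)\psi^b$. Taking the overlap with $\psi$ gives $\langle j\rangle=d\mathcal A_\theta/d\theta$. Linearizing (5) and (6), we find

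$$\langle j\rangle=\sum_k\frac{\dot a(k)}{D(k)}\Big[b(k)+\sum_{k'}\omega(s,s')\frac{b(k')\cos k'}{D(k')}\Big].\tag{17}$$

## 4. The ground state

Take $N=2M=L$ with $M$ odd, and let $L\to\infty$. The $\lambda$'s fill the real line and the $k$'s fill the circle [4]. Hence $\sum_k1/D(k)$ becomes $\int_{-\pi}^\pi dk/2\pi$, an average which we denote by an overbar. The average of $\cos k$ times any function of $s$ vanishes, so the last term of (12) drops out.

The equation $Gv=K_1(\cdot-s)$ becomes $2\pi\sigma+K_2*\sigma=K_1$, where $\sum_av_a\to\int\sigma(\lambda-s)\,d\lambda$. Fourier transformation gives

$$\sigma(\lambda)=\frac1{4u\cosh(\pi\lambda/2u)},\qquad \omega(s,s')=\int_{-\infty}^\infty f(|x|)e^{ix(s-s')}dx,\qquad f(x)=\frac1{1+e^{2ux}} .\tag{18}$$

The $2M$ holes are Woynarovich's complementary roots [14]:

$$\sin h=w=\lambda_a+i\epsilon u,\qquad \cos h=-\sqrt{1-w^2},\qquad \epsilon=\pm1 .$$

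The deviations decay exponentially in $L$, at the positive rate $2\int_{|\nu|>1}\sigma(\lambda_a-\nu)\,{\rm arcosh}|\nu|\,d\nu$. The single term $K_1(\sin h-\lambda_a)$ then dominates both $D(h)$ and $\omega_{hk}$, so that

$$\sum_h\frac{\omega_{hk}}{D(h)}(\cdots)\to\sum_\epsilon\int d\lambda\,\frac{\sigma(\lambda-s)}{\cos h}(\cdots).\tag{19}$$

### Parallel spins

The first term of (16) tends to 1. In the second, the average over $k'$ leaves $-(\cos h+\cos k)\omega_{hk}$. Since $\int\sigma=\frac12$, this term tends to $-1$. Only the third term survives.

Put $c=\cos k\cos k'$, $r=\cos h\cos h'$ and

$$Z(w,w')=2ss'+2ww'-(s+s')(w+w'),\qquad A(s,s')=\frac{1-ss'}{s-s'} .$$

Up to terms odd under the simultaneous reversal of $\cos k$ and $\cos k'$,

$$8\Pi=(1+c-ss')(1+r-ww')+Z.$$

We also have

$$\frac{\sin\frac{k-k'}2}{\cos\frac{k+k'}2}=\frac{1-c-ss'}{s-s'},\qquad (1-ss')^2-c^2=(s-s')^2,$$

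and the same identities for $h,h'$. With $\Sigma=\sigma(\lambda-s)\sigma(\lambda'-s')-\sigma(\lambda-s')\sigma(\lambda'-s)$, it follows that

$$c_p=\frac18\sum_{\epsilon,\epsilon'}\iint d\lambda\,d\lambda'\;\overline{\Sigma\,\Big[\frac{(s-s')(w-w')}r+A(s,s')\,Z\,\frac{1-ww'-r}{r\,(w-w')}\Big]} .\tag{20}$$

To do the $\lambda$ integrals, let $t,t'$ be the sines of two further uniformly averaged angles. Put $g(w)=\overline{1/(w-t)}$. Then $(w^2-1)g^2=1$ and $1/r=-\epsilon\epsilon'g(w)g(w')$. Partial fractions give

$$\frac{1-ww'-r}{r\,(w-w')}=-\epsilon\epsilon'\,\overline{\frac{A(t,t')}{(w-t)(w'-t')}}+\frac{\epsilon\epsilon'-1}{w-w'},\tag{21}$$

where the factor multiplying $A(t,t')$ is antisymmetrized in $t,t'$ before averaging.

Consider the first term of (20) and the contribution of the first term of (21). In their numerators, $w$ and $w'$ may be replaced by $t$ and $t'$. Each term of the error is independent of $w$ or of $w'$, and so cancels in the sum weighted by $\epsilon\epsilon'$. Since $\sum_\epsilon i\epsilon/(w-t)=K_1(\lambda-t)$ and $\sigma*K_1=\omega$, these two contributions add up to

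$$\Theta=\tfrac14\,\overline{\omega(s,t)\,\omega(s',t')\big[(s-s')(t-t')+A(s,s')A(t,t')Z(t,t')\big]} .\tag{22}$$

Introduce the entire functions

$$\alpha(x,x')=\frac{xJ_1(x)J_0(x')-x'J_0(x)J_1(x')}{x+x'},\qquad \beta(x,x')=J_1(x)J_0(x')-J_0(x)J_1(x').\tag{23}$$

The average of $(s-s')e^{i(xs+x's')}$ is $i\beta$. The average of $A(s,s')e^{i(xs+x's')}$ is $i\alpha$: both are antisymmetric in $x,x'$, and $\partial_x-\partial_{x'}$ sends both to $i[J_0(x)J_0(x')+J_1(x)J_1(x')]$. Inserting (18) in (22), we obtain

$$\Theta=\frac14\iint_{\mathbb R^2}f(|x|)f(|x'|)\Big[\beta^2-4\alpha\,\partial_x\partial_{x'}\alpha-(\partial_x\alpha+\partial_{x'}\alpha)^2\Big]dx\,dx' .\tag{24}$$

The last term of (21) contributes only for $\epsilon'=-\epsilon$. There we use

$$\frac Z{w-w'}=\frac{2(w-s)(w'-s')}{w-w'}-(s-s'),\qquad \frac1{w-w'}=-i\epsilon\int_0^\infty e^{i\epsilon x(w-w')}dx,$$

together with $\int\sigma(\lambda-s)e^{i\epsilon x(w-s)}d\lambda=f(x)$. The contribution to (20) is

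$$\overline{(1-ss')\Big[\frac14-2\int_0^\infty f'(x)^2\,\frac{\sin x(s-s')}{s-s'}\,dx\Big]} .\tag{25}$$

The average of $(1-ss')\cos x(s-s')$ is

$$F(x)=J_0(x)^2-J_1(x)^2 .$$

Since $12uf'^2=f'''-4u^2f'$, integration by parts turns (25) into $\frac13-\frac1{6u}\int_0^\infty f\,(4u^2F-F'')\,dx$. Hence

$$\boxed{\;c_p=\frac13-\frac1{3u}\int_0^\infty\frac{2(u^2+1)F-4J_0J_1/x+3J_1^2/x^2}{1+e^{2ux}}\,dx+\Theta\;}\tag{26}$$

### Antiparallel spins

Introduce Majorana operators by $2a_{x+}=(-i)^x(\gamma^1_x+i\gamma_x^2)$ and $2a_{x-}=(-i)^x(\gamma^3_x+i\gamma_x^4)$. Define the $SO(4)$ invariants

$$B_{xy}=i\gamma_x\cdot\gamma_y,\qquad [xyzw]=-\tfrac1{24}\varepsilon_{abcd}\gamma^a_x\gamma^b_y\gamma^c_z\gamma^d_w,$$

and put $\tilde\gamma_x=i[xxxx]\gamma_x$. Then $H=\sum_x(\frac12B_{x,x+1}+u[xxxx])$. Under $i[H,\cdot]$, the hopping sends $\gamma_x$ to $\gamma_{x+1}-\gamma_{x-1}$. The interaction sends $\gamma$ to $2u\tilde\gamma$ and $\tilde\gamma$ to $-2u\gamma$.

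Shastry's conserved charge [15] reads

$$I=-\sum_x\big(\tfrac12B_{x-1,x+1}+4u[x,x,x,x{+}1]+4u[x,x{+}1,x{+}1,x{+}1]\big).$$

The one-electron eigenvalues of $H$ and $I$ are $-2\cos k-2u$ and $-2\sin2k-8u\sin k$.

Let $H_-$ and $I_-$ consist of the terms centered at positions $\le0$, and let $H_+$ and $I_+$ be the remainders. The currents $j_1=-i[H,I_-]$ and $j_2=-i[I,H_-]$ satisfy $j_1+j_2=i[H_-,I_+]-i[H_+,I_-]$.

Write $B_n=\langle B_{0n}\rangle$ and $\tilde B=\langle i\tilde\gamma_0\cdot\tilde\gamma_1\rangle$. Let $P,X,V,W$ be the means of $[0000]$, $[0011]$, $[0112]$, $[0002]$. Stationarity of $B_{02}$ shows that $[0222]$ also has mean $W$. The commutation rules give

$$\begin{aligned}
\langle j_1\rangle&=\tfrac12(B_1+B_3)+4u(3V+W+P-1),\\
\langle j_1+j_2\rangle&=\tfrac12(3B_3-B_1)+8u(3V+2W)-2u^2(B_1+\tilde B),\\
0&=3X-3V+W-P-\tfrac u2(\tilde B-B_1).
\end{aligned}\tag{27}$$

The last line expresses stationarity of $[0001]$. Take three times the first line, subtract the second and add $4u$ times the third:

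$$\langle2j_1-j_2\rangle=(2+4u^2)B_1+8uP+12u(X-1).\tag{28}$$

By (17) and (18),

$$\langle j_2\rangle=-\langle j_1\rangle=8u+16\int_0^\infty fJ_1J_2\,\frac{dx}x.$$

Differentiating the Lieb–Wu energy gives $B_1=-8\int_0^\infty fF\,dx$ and $P=4d-1$, with $d=u^{-1}\int_0^\infty f\,(F-J_0J_1/x)\,dx$. Finally, $SO(4)$ invariance gives $X=4c_a-1$. Using $J_2=2J_1/x-J_0$, we find

$$c_a=\frac16+\frac1{3u}\int_0^\infty\frac{(2u^2-1)F+5J_0J_1/x-6J_1^2/x^2}{1+e^{2ux}}\,dx .\tag{29}$$

Equations (26) and (29) determine the density correlation and both double hoppings. For the spins, (3) gives

$$\boxed{\;\langle{\bf S}_0\cdot{\bf S}_1\rangle=\frac14-\frac1{2u}\int_0^\infty\frac{(4u^2+1)F+J_0J_1/x-3J_1^2/x^2}{1+e^{2ux}}\,dx+\frac32\,\Theta\;}\tag{30}$$

### Checks

As $u\to0$, $\sigma$ tends to half a delta function. Equation (20) becomes

$$c_p=\tfrac14\,\overline{1-ss'-|\cos k\cos k'|}=\frac14-\frac1{\pi^2},$$

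which is the value given by Wick's theorem.

The bracket in (24) vanishes to fourth order at the origin, so $\Theta=O(U^{-6})$ at large $U$. Expanding the single integrals gives

$$c_p=\frac{1-\ln2}3+\frac{\frac32\zeta(3)-2\ln2}{U^2}+\frac{15\zeta(3)-\frac{75}4\zeta(5)}{U^4}+O(U^{-6}),$$

$$\langle{\bf S}_0\cdot{\bf S}_1\rangle=\frac14-\ln2+\frac{\frac92\zeta(3)-3\ln2}{U^2}+\frac{18\zeta(3)-\frac{225}4\zeta(5)}{U^4}+O(U^{-6}).$$

These can be compared with second order perturbation theory in the hopping. In terms of the first and second neighbor correlations $g_1,g_2$ of the Heisenberg chain, it gives

$$c_p\simeq\frac14+\frac{g_1}3+\frac{2(g_2-g_1)}{3U^2},\qquad \langle{\bf S}_0\cdot{\bf S}_1\rangle\simeq g_1+\frac{2g_2-5g_1+\frac34}{U^2}.$$

With $g_1=\frac14-\ln2$ and Takahashi's value $g_2=\frac14-4\ln2+\frac94\zeta(3)$ [6], both agree with the expansions above.

## 5. Conclusions

For the chain, the approximate ground state correlations of [3] can now be replaced by exact ones at every repulsion. The parallel spin correlation, which the pair approximation sets to zero, is given by (26). Its limits are $0.149$ at $U=0$ and $0.102$ at $U=\infty$. The spin correlation is given by (30).

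The method relies on integrability and does not extend to higher dimensions. Two parameters of the pair density matrix of [3] remain undetermined: the probability of two adjacent double occupancies, and the division of the kinetic energy between the two kinds of hopping process. Equation (16) covers excited states and other fillings, but we have not carried out the thermal average.
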